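\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remarks}[subsection]{Remarks}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\ot}{\mathbin{\widehat{\otimes}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title[The twisted Thom isomorphism]{The Thom isomorphism in twisted $K$-theory:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19L50, 55N15, 55R45, 47A53}
\keywords{Twisted $K$-theory, Thom isomorphism, Fredholm operators, Clifford algebras, Bott periodicity}

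\begin{document}

\begin{abstract}
We give a short proof of Karoubi's Thom isomorphism theorem, for any graded twist and any real vector bundle over a locally compact base. Bott periodicity is not assumed; it comes out of the argument. The main step is one explicit formula with bounded operators, and the only analysis required is the continuous functional calculus.
\end{abstract}
\maketitle

\section*{Background and motivation}

Donovan and Karoubi \cite{DK} twisted $K$-theory by bundles of graded algebras so that every real vector bundle, orientable or not, would have a Thom isomorphism. After Rosenberg \cite{R} and Atiyah and Segal \cite{ASe} had admitted twists of infinite order, the isomorphism was extended to them by Carey and Wang \cite{CW} and by Karoubi \cite[Theorem 4.2]{K}. Karoubi's statement is the following. Let $V$ be a real vector bundle over a locally compact space $X$, with Clifford bundle $C(V)$, and let $\A$ be a graded twist. Classes in $K^{\A\ot C(V)}(X)$ are described by families $D$ of Fredholm operators which anticommute with a Clifford multiplication $\rho$. Replacing $D_x$ by $D_x+\rho(v)$ gives an isomorphism
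\[
t:K^{\A\ot C(V)}(X)\longrightarrow K^{\A}(V).
\]

This statement contains Bott periodicity, and that is where its difficulty lies. The proofs known to us either import a periodicity theorem, or invert $t$ by means of an elliptic operator and a rotation argument.\footnote{The appendix compares these proofs with ours and gives the sources of the ideas we borrow.} The proof below starts from the Fredholm description of the groups, in which the theorem is stated, and quotes no result of $K$-theory. It needs no Mayer--Vietoris sequence, index theory, quasi-fibration or polynomial approximation, and it does not use Kuiper's theorem.

\section*{Plan of the paper}

The essential case is $V=X\times\R$. The source of $t$ then consists of anticommuting operators $a,b$, with $a$ Fredholm and $b$ invertible, and $t$ sends them to the family $a+sb$, $s\in\R$. This family is invertible for $s\neq0$ as soon as $a^2+b^2$ is invertible. The weaker condition defines an intermediate group $P^\A(X)$ and a factorization of $t$:
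\[
K^{\A\ot C^{0,1}}(X)\xrightarrow{\ i\ }P^\A(X)\xrightarrow{\ j\ }K^\A(X\times\R).
\]
The map $i$ is inverted by the formula
\[
(a,\,b)\longmapsto\bigl(a+(b^2-a^2)_+\,\sigma,\ \ b+(a^2-b^2)_+\,\tau\bigr),
\]
where $\sigma$ and $\tau$ are the two ways of exchanging neighbouring basis vectors of $\ell^2(\N)$. One linear homotopy shows that both composites are the identity. The map $j$ is inverted by lifting a path of involutions from the Calkin algebra. The general case follows formally, since $V$ is a summand of a trivial bundle.

The paper is divided as follows.
\begin{enumerate}
\item[1.] Twisted $K$-theory and Fredholm operators
\item[2.] Linear pencils and Clifford modules
\item[3.] Linear pencils and paths of Fredholm operators
\item[4.] The Thom isomorphism for a general vector bundle
\item[] Appendix: some historical remarks
\end{enumerate}

\section{Twisted $K$-theory and Fredholm operators}

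\subsection{}\label{twists}
Spaces are Hausdorff, $X$ is locally compact and $I=[0,1]$. We fix a separable infinite-dimensional Hilbert space $H$, with bounded operators $\End(H)$ and compact operators $\K$. All spaces of operators carry the norm topology.

Let $R$ be a complex Clifford algebra. A \emph{twist} is a bundle $\A$ of graded algebras with fibre $R\otimes\K$ whose transition functions are, locally, graded conjugations
\[
T\longmapsto(-1)^{|u||T|}\,uTu^{-1}
\]
by continuous families $u$ of homogeneous unitaries of $R\otimes\End(H)$. The same functions define a bundle $\B$ with fibre $R\otimes\End(H)$. For $R=M_2(\C)$ and $R=\C\times\C$ these are the twists of \cite[\S3]{K}; a finite-dimensional twist is first tensored with $\K$. If $V$ is a real vector bundle with a metric, then $\A\ot C(V)$ is again a twist, because $O(n)$ acts on the Clifford algebra $C^{0,n}$ of $\R^n$ through graded conjugation by $\mathrm{Pin}(n)$.

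We assume that twists and vector bundles are pulled back from a compact space. This holds under the hypothesis of \cite[3.15 and 4.1]{K}, namely that they extend to a compactification of $X$, and it is preserved by further pull-backs. Thus a twist is trivial on the members of a finite cover carrying a partition of unity, and a vector bundle is a summand of a trivial one. Pull-backs are omitted from the notation.

\subsection{}\label{modules}
For a separable graded Hilbert space $W$, let $\B\ot W$ be the bundle of $\B$-modules with fibre $R\ot\Hom(H,H\otimes W)$. For finite-dimensional $W$ these are the finitely generated free graded modules. A morphism $\B\ot W\to\B\ot W'$ is a continuous section of the bundle with fibre
\[
R\ot\Hom(H\otimes W,H\otimes W').
\]
All these bundles are glued by graded conjugation with $u\ot1$. By a \emph{module} we mean a summand of some $\B\ot W$, cut out by an even orthogonal projection. Isomorphisms are even and unitary.

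We write $T\equiv T'$ if $T-T'$ is compact at each point. An endomorphism is \emph{Fredholm} if at each point it is invertible in the Calkin algebra, that is, modulo compact operators. The continuous functional calculus is applied pointwise and preserves continuity. We put $T_+=\max(T,0)$, and $\sgn T=T|T|^{-1}$ when $T$ is invertible.

If $E$ is a module, so is $E\ot W$. Endomorphisms of $E$ and operators on $W$ both act on it, and they commute in the graded sense. We put $E^\infty=E\otimes\ell^2$, with $\ell^2$ trivially graded.

\begin{definition}\label{cycles}
A \emph{cycle} is a pair $(E,D)$, where $D$ is an odd self-adjoint Fredholm endomorphism of the module $E$ with compact \emph{support}. The support is the closed set of points where $D$ is not invertible; if it is empty, the cycle is \emph{acyclic}. Isomorphic cycles are identified, and a homotopy is a cycle over $X\times I$. The group $K^\A(X)$ is the Grothendieck group of the semi-group of homotopy classes of cycles.
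\end{definition}

An acyclic cycle $z$ has class zero, since $z^\infty$ is a cycle and $z\oplus z^\infty\cong z^\infty$.

\subsection{}\label{shifts}
Let $L=\ell^2(\N)$, with basis $e_0,e_1,\dots$ graded by the parity of the index. We define two odd self-adjoint operators on $L$:
\[
\tau:\ e_0\leftrightarrow e_1,\ \ e_2\leftrightarrow e_3,\ \dots
\qquad\quad
\sigma:\ e_0\mapsto0,\ \ e_1\leftrightarrow e_2,\ \ e_3\leftrightarrow e_4,\ \dots
\]
Then $\tau^2=1$, and $\sigma^2$ is the projection onto $L'=e_0^\perp$. We put $F=\B\ot L$.

\begin{lemma}\label{absorb}
We have $E\oplus F\cong F$ for every module $E$. Moreover, $F$ is isomorphic to a finitely generated free module.
\end{lemma}

\begin{proof}
Every $W$ embeds in $L$, so $F\cong E\oplus E'$ for some $E'$. Hence $F\cong F^\infty\cong E^\infty\oplus E'^\infty$, and this module absorbs $E$.

Let $F_1=\B\ot\C^{1|1}$. Choose a finite trivializing cover $U_1,\dots,U_n$ and subordinate functions $\varphi_k$ with $\sum\varphi_k^2=1$. Over $U_k$, an even unitary $H\otimes L\to H\otimes\C^{1|1}$ gives an isomorphism $w_k:F\to F_1$. Then $(\varphi_kw_k)_k$ is an isometry from $F$ into $F_1^n$. So $F_1^n\cong E\oplus F\cong F$, where $E$ is the complement of its image.
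\end{proof}

We may add the acyclic cycle $(F,\tau)$ to any cycle and to any homotopy. Consequently $K^\A(X)$ does not change if we allow only the module $F$, or only finitely generated free modules. The latter is the description used in \cite[3.12, 3.15 and 4.1]{K}.

\subsection{}\label{thommap}
With the usual sign rule, a module for the twist $\A\ot C(V)$ is a module $E$ for $\A$ together with odd self-adjoint endomorphisms $\rho(v)$, linear in $v$, such that $\rho(v)^2=|v|^2$.\footnote{Any such $(E,\rho)$ is a summand of the induced module $E\ot C(V)$: the action map $E\ot C(V)\to E$ is split by a multiple of its adjoint.} Its odd endomorphisms are those which anticommute with all $\rho(v)$. For a cycle $(E,\rho,D)$ we therefore have
\[
(D_x+\rho(v))^2=D_x^2+|v|^2 .
\]
So $D_x+\rho(v)$ is a cycle over the total space of $V$, and this defines the \emph{Thom homomorphism} $t:K^{\A\ot C(V)}(X)\to K^\A(V)$. Two properties can be read off from the formula.

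\emph{Transitivity.} The Thom homomorphism of $V\oplus V'$ is that of $V$ followed by that of the pull-back of $V'$ to $V$. Indeed, both give $D_x+\rho(v)+\rho(v')$.

\emph{Morita invariance.} For $N$ even we have $C^{0,N}=\End(\Delta)$, with $\Delta$ the graded spinor space. A module with an action of this matrix algebra is of the form $E\ot\Delta$, and the operators commuting with the action in the graded sense are the $T\ot1$. Hence $E\mapsto E\ot\Delta$ identifies the groups for $\A$ with those for $\A\ot C^{0,N}$, compatibly with $t$.

\section{Linear pencils and Clifford modules}

\begin{definition}\label{pencil}
A \emph{pencil} over $X$ is a triple $(E,a,b)$, where $(E,a)$ is a cycle and $b$ is an odd self-adjoint endomorphism of $E$, such that
\[
ab+ba=0\qquad\text{and}\qquad a^2+b^2\ \text{ is invertible.}
\]
It is \emph{regular} if $b$ is invertible, and \emph{acyclic} if $a$ is invertible. A homotopy is a pencil over $X\times I$. We denote by $P^\A(X)$ the Grothendieck group of homotopy classes of pencils.
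\end{definition}

Note that $a^2$ and $b^2$ commute with both $a$ and $b$. As in \ref{cycles}, an acyclic pencil has class zero.

\subsection{}\label{regular}
A cycle for the twist $\A\ot C^{0,1}$ is the same thing as a pencil with $b^2=1$: take $a=D$ and $b=\rho(1)$. The deformation $b|b|^{-\lambda}$, $\lambda\in I$, brings regular pencils and regular homotopies to this form. Thus $K^{\A\ot C^{0,1}}(X)$ is the Grothendieck group of regular pencils modulo regular homotopies. In this group too, the acyclic ones have class zero. Forgetting regularity gives a homomorphism
\[
i:K^{\A\ot C^{0,1}}(X)\longrightarrow P^\A(X).
\]

\begin{theorem}\label{thm-i}
The homomorphism $i$ is an isomorphism.
\end{theorem}

\begin{proof}
Given a pencil $p=(E,a,b)$, put
\[
f=(a^2-b^2)_+,\qquad g=(b^2-a^2)_+ .
\]
These operators are even and commute with $a$ and $b$, and $fg=0$. Moreover $b^2+f^2$ and $a^2+g^2$ are invertible. Indeed, on the joint spectrum of $a^2$ and $b^2$ we have $f=a^2>0$ where $b^2=0$, and $g=b^2>0$ where $a^2=0$.

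For $\lambda\in I$, define
\begin{equation}\label{formula}
p_\lambda=(E\ot L,\ a',\ b'_\lambda),\qquad a'=a+g\sigma,\qquad b'_\lambda=b+\lambda f\tau .
\end{equation}
The operators $a,b$ anticommute with $\sigma,\tau$, and $f,g$ commute with all four. Therefore
\begin{gather*}
a'b'_\lambda+b'_\lambda a'=\lambda fg\,(\sigma\tau+\tau\sigma)=0,\\
a'^2=a^2+g^2\sigma^2,\qquad (b'_\lambda)^2=b^2+\lambda^2f^2 .
\end{gather*}
With respect to $E\ot L=E\oplus(E\ot L')$, the operator $a'$ is the direct sum of $a$ and an invertible operator. So it is Fredholm, with the same support as $a$. Since $a'^2+(b'_\lambda)^2\geq a^2+b^2$, the family $p_\lambda$ is a homotopy of pencils. It has three properties:
\begin{enumerate}
\item[(i)] $p_1$ is regular;
\item[(ii)] $p_0$ is the direct sum of $p$ and an acyclic pencil;
\item[(iii)] if $p$ is regular, so is every $p_\lambda$, and so is the acyclic summand in (ii).
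\end{enumerate}
The construction $p\mapsto p_1$ is additive and applies equally over $X\times I$. By (i), it defines a homomorphism $\Phi:P^\A(X)\to K^{\A\ot C^{0,1}}(X)$. Property (ii) gives $i\Phi=\mathrm{Id}$, and (ii) and (iii) together give $\Phi i=\mathrm{Id}$.
\end{proof}

\section{Linear pencils and paths of Fredholm operators}

\subsection{}\label{mapj}
For a pencil $(E,a,b)$ we have $(a+sb)^2=a^2+s^2b^2$. Hence $a+sb$ is Fredholm for all $s\in\R$ and invertible for $s\neq0$, and it is a cycle over $X\times\R$. We obtain a homomorphism
\[
j:P^\A(X)\longrightarrow K^\A(X\times\R),
\]
and $j\circ i$ is the Thom homomorphism of the trivial line bundle. By adding $(F,\tau)$ to cycles and $(F,\tau,0)$ to pencils, we may work on the fixed module $F$ throughout this section (Lemma \ref{absorb}).

\subsection{}\label{paths}
A \emph{path} is a cycle $D=(D_s)_{s\in I}$ over $X\times I$ such that $D_0$ and $D_1$ are invertible. A homotopy of paths is a path over $X\times I$.

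A cycle over $X\times\R$, or a homotopy of such cycles, is invertible for $|s|\geq r$ when $r$ is large. Restricting it to $[-r,r]$ and rescaling gives a path. Conversely, a path extends to $\R$ by constants. These operations are mutually inverse up to reparametrizations in $s$, which are removed by linear interpolation. If $u_s$ is a family of automorphisms of $F$, then $u_{\lambda s}D_su_{\lambda s}^*$ is a homotopy from $u_0D_su_0^*$ to $u_sD_su_s^*$. Thus $K^\A(X\times\R)$ is the Grothendieck group of paths, modulo homotopy and conjugation by automorphisms independent of $s$.

\subsection{}\label{pairs}
By a \emph{symmetry} we mean an odd self-adjoint involution of $F$. Multiplying $a$ and $b$ by $(a^2+b^2)^{-\lambda/2}$, $\lambda\in I$, deforms pencils and their homotopies until $a^2+b^2=1$. The formulas
\[
\e=a-b,\qquad \eta=a+b
\]
identify such pencils with \emph{Fredholm pairs}, that is, pairs of symmetries $(\e,\eta)$ such that $\e+\eta$ is Fredholm with compact support. So $P^\A(X)$ is the Grothendieck group of Fredholm pairs, modulo homotopy and conjugation. In these terms, $j$ sends $(\e,\eta)$ to the \emph{segment}
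\[
\ell_s=(1-s)\e+s\eta=a+(2s-1)b,\qquad s\in I .
\]

\subsection{}\label{normal}
A path $D$ is \emph{normal} if $D_s^2\equiv1$, if $D_0$ and $D_1$ are symmetries, and if all $D_s$ are symmetries outside some compact set $S\subset X$.

Every path $D$ can be made normal. Let $\gamma$ be the least spectral value of $|D|$ in the Calkin algebra; it is a positive continuous function on $X\times I$. Choose a continuous function $\theta:X\times I\to I$, compactly supported in $X\times(0,1)$ and positive on the support of $D$. The operator $M=\max(|D|,\theta\gamma)$ is invertible. It equals $|D|$ in the Calkin algebra, and it equals $|D|$ exactly where $\theta=0$. Thus $DM^{-\lambda}$, $\lambda\in I$, is a homotopy from $D$ to a normal path $DM^{-1}$. This \emph{normalization} agrees with $\sgn D$ in the Calkin algebra, and agrees with it exactly for $s=0,1$ and outside a compact subset of $X$.

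\begin{lemma}\label{lift}
Let $D$ be a normal path, with $S$ as above. There is a continuous family of symmetries $\e_s$, $s\in I$, such that $\e_0=D_0$, $\e_s\equiv D_s$, and $\e_s=D_s$ outside $S$.
\end{lemma}

\begin{proof}
By compactness, there is a subdivision $0=s_0<\dots<s_n=1$ such that $\|D_s-D_{s_k}\|<1$ over $S$ for $s\in[s_k,s_{k+1}]$. Suppose that $\e_s$ has been constructed for $s\leq s_k$, and consider on $[s_k,s_{k+1}]$ the operator
\[
T_s=\e_{s_k}+D_s-D_{s_k}.
\]
It is invertible over $S$ by the choice of the subdivision, and it equals the symmetry $D_s$ outside $S$. Also $T_s\equiv D_s$ and $D_s^2\equiv1$. Hence $\e_s=\sgn T_s$ continues the family.
\end{proof}

We call $\e_s$ a \emph{lift} of $D$. Then $(\e_1,D_1)$ is a Fredholm pair, because $\e_1+D_1$ equals $2D_1$ modulo compact operators and equals it exactly outside $S$.

\begin{theorem}\label{thm-j}
The homomorphism $j$ is an isomorphism.
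\end{theorem}

\begin{proof}
We show that $j$ is already bijective on the semi-groups described in \ref{pairs} and \ref{paths}.

\emph{Surjectivity.} Let $D$ be a normal path and $\e_s$ a lift. For $\lambda\in I$, put
\[
D^\lambda_s=(1-s)\,\e_m+s\,D_m,\qquad\text{where } m=\max(s,\lambda).
\]
This operator equals $D_m$ modulo compact operators, and exactly outside $S$. For $s=0$ and $s=1$ it is the symmetry $\e_\lambda$ and $D_1$ respectively. So $D^\lambda$ is a homotopy of paths, and $D^1$ is the segment of the pair $(\e_1,D_1)$. The path $D^0$ agrees with $D$ modulo compact operators, and exactly at both ends and outside $S$. Hence $D^0$ is linearly homotopic to $D$.

\emph{Injectivity.} Let $(\e,\eta)$ be a Fredholm pair, $D$ any normalization of its segment $\ell$, and $\e_s$ any lift of $D$. We claim that $(\e_1,D_1)$ is homotopic to $(\e,\eta)$. Since $\e_0=\e$ and $D_1=\eta$, it suffices to show that $(\e_s,\eta)$ is a Fredholm pair over $X\times I$.

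We compute either in the Calkin algebra or outside a sufficiently large compact subset of $X$. In both cases $a$ is invertible and $\e_s=\sgn\ell_s$. Put $c=2s-1$ and $h=(a^2+c^2b^2)^{-1/2}$, a positive operator commuting with $a$ and $b$. Then $\e_s=h(a+cb)$, so
\[
(\e_s+\eta)^2=(1+h)^2a^2+(1+ch)^2b^2\ \geq\ a^2 .
\]
Thus $\e_s+\eta$ is invertible in both cases, which proves the claim.

Now suppose that two pairs have equivalent segments. After conjugating one of them, we may assume that the segments are joined by a homotopy. This homotopy is a path over $X\times I$. Normalizing it and applying Lemma \ref{lift}, we obtain a Fredholm pair over $X\times I$. By the claim, its two ends are homotopic to the two given pairs.
\end{proof}

\section{The Thom isomorphism for a general vector bundle}

\subsection{}\label{trivial}
By Theorems \ref{thm-i} and \ref{thm-j}, the Thom homomorphism of the trivial line bundle is bijective, for every base and every twist as in \ref{twists}. By transitivity, the same holds for a trivial bundle of any rank. We can now deduce Theorem 4.2 of \cite{K}.

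\begin{theorem}[Karoubi]\label{main}
Let $X$ be a locally compact space, $\A$ a graded twist on $X$ and $V$ a finite-dimensional real vector bundle on $X$ with a metric. Assume that $\A$ and $V$ extend to a compactification of $X$. Then the homomorphism
\[
t:K^{\A\ot C(V)}(X)\longrightarrow K^\A(V),\qquad D_x\longmapsto D_x+\rho(v),
\]
is an isomorphism.
\end{theorem}

\begin{proof}
The rank of $V$ takes finitely many values, on open and closed subsets of $X$, so we may assume it constant. Choose $V'$ such that $V\oplus V'$ is isometric to $X\times\R^N$, with $N$ even. Consider the three Thom homomorphisms
\begin{multline*}
K^{\A\ot C(V)\ot C(V')\ot C(V)}(X)\xrightarrow{\ t_1\ }K^{\A\ot C(V)\ot C(V')}(V)\\
\xrightarrow{\ t_2\ }K^{\A\ot C(V)}(V\oplus V')\xrightarrow{\ t_3\ }K^\A(V\oplus V'\oplus V).
\end{multline*}
By transitivity, $t_2t_1$ and $t_3t_2$ are Thom homomorphisms of trivial bundles, over $X$ and over $V$ respectively. They are bijective by \ref{trivial}. Hence $t_2$ is bijective, and therefore so is $t_1$. But $t_1$ is the Thom homomorphism of $V$ for the twist $\A\ot C^{0,N}$, which Morita invariance identifies with $t$.
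\end{proof}

\begin{remarks}
Taking $V=X\times\R^2$ and using Morita invariance, we recover Bott periodicity in the form $K^\A(X)\cong K^\A(X\times\R^2)$.

The equivariant variant mentioned in \cite[5.6]{K} is a separate statement, which we do not prove. In that setting $V$ need not be a summand of a bundle with trivial action on the fibres, so our reduction to rank one is not available.
\end{remarks}

\section*{Appendix: some historical remarks}

Without a twist, the rank one case is the Clifford form of Bott periodicity. Wood \cite{W} and Karoubi \cite{K1} proved it for Banach algebras and categories, by approximation with Laurent polynomials. Atiyah and Singer \cite{ASi} proved it for Fredholm operators, using Kuiper's theorem and a quasi-fibration obtained from a spectral filtration. McDuff's simplification of their argument, written out in \cite{AP}, still rests on a quasi-fibration. A recent treatment at the level of spectra is \cite{ArS}.

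The first proof in \cite{K} glues the untwisted theorem by Mayer--Vietoris sequences. The proofs of Carey and Wang \cite{CW} and of Freed, Hopkins and Teleman \cite{FHT} also take periodicity as an input. The second proof in \cite{K} follows Atiyah \cite{A}: it uses the index of a family of Dolbeault operators and the rotation trick. The methods of Kasparov \cite{Ka} and of Higson, Kasparov and Trout \cite{HKT} use a Dirac operator and the harmonic oscillator instead, together with the Kasparov product or asymptotic morphisms. These analytic methods have the advantage of treating group actions as well. Willett \cite{Wi} keeps the rotation trick but replaces the elliptic operator by almost commuting matrices.

Several parts of our argument are borrowed. The three consecutive arrows in the proof of Theorem \ref{main} are Karoubi's device; he takes $V'=V$ in order to reach complex bundles. Passing through pairs of involutions follows the outline of \cite{ASi}, and \S3 is a direct version of the step where Atiyah and Singer use a fibration over the Calkin algebra. Fredholm pairs with Clifford symmetries are studied in \cite{BCLR}. Subdividing a path as in Lemma \ref{lift} is familiar from Phillips' treatment of spectral flow \cite{P}; see \cite{BCDR} for Hilbert modules. Lemma \ref{absorb} is the standard absorption argument of Eilenberg. A swindle with the shift on $\ell^2(\N)$ also underlies Cuntz's proof of periodicity \cite{Cu}, which goes through the Toeplitz extension and exact sequences.

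The closest precedent for Theorem \ref{thm-i} is the graded Cayley transform of Bourne, Kellendonk and Rennie \cite{BKR}, which makes explicit an isomorphism of Roe \cite{Roe}. It exchanges pairs of odd self-adjoint unitaries with operators anticommuting with one such unitary. It produces unbounded operators on Hilbert modules which need not be full, and the proof of bijectivity uses Morita equivalence for these modules and Kasparov's stabilization theorem.

The new ingredient here is formula \eqref{formula}, which we have not found in the literature. It stays among bounded, norm-continuous families, so it applies over any base and with any twist, and no gluing is needed. The three identities which follow it do the work of the quasi-fibration, the polynomial approximation or the index computation in the earlier proofs.

\begin{thebibliography}{BCDR}

\bibitem[AP]{AP} M. A. Aguilar and C. Prieto, Quasifibrations and Bott periodicity, Topology Appl. 98 (1999), 3--17.

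\bibitem[ArS]{ArS} D. Aretz and L. Stehouwer, Super $K$-theory and group completion, arXiv:2609.02407.

\bibitem[A]{A} M. F. Atiyah, Bott periodicity and the index of elliptic operators, Quart. J. Math. Oxford 19 (1968), 113--140.

\bibitem[ASe]{ASe} M. F. Atiyah and G. Segal, Twisted $K$-theory, Ukr. Math. Bull. 1 (2004), 291--334.

\bibitem[ASi]{ASi} M. F. Atiyah and I. M. Singer, Index theory for skew-adjoint Fredholm operators, Publ. Math. IH\'ES 37 (1969), 5--26.

\bibitem[BCDR]{BCDR} C. Bourne, A. L. Carey, K. van den Dungen and A. Rennie, Analytic index theory and spectral flow in real Hilbert $C^*$-modules, arXiv:2606.31322.

\bibitem[BCLR]{BCLR} C. Bourne, A. L. Carey, M. Lesch and A. Rennie, The $KO$-valued spectral flow for skew-adjoint Fredholm operators, J. Topol. Anal. 14 (2022), 505--556.

\bibitem[BKR]{BKR} C. Bourne, J. Kellendonk and A. Rennie, The Cayley transform in complex, real and graded $K$-theory, arXiv:1912.07158.

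\bibitem[CW]{CW} A. L. Carey and B.-L. Wang, Thom isomorphism and push-forward map in twisted $K$-theory, J. $K$-Theory 1 (2008), 357--393.

\bibitem[Cu]{Cu} J. Cuntz, $K$-theory and $C^*$-algebras, Lecture Notes in Math. 1046, Springer, 1984, 55--79.

\bibitem[DK]{DK} P. Donovan and M. Karoubi, Graded Brauer groups and $K$-theory with local coefficients, Publ. Math. IH\'ES 38 (1970), 5--25.

\bibitem[FHT]{FHT} D. S. Freed, M. J. Hopkins and C. Teleman, Loop groups and twisted $K$-theory I, J. Topol. 4 (2011), 737--798.

\bibitem[HKT]{HKT} N. Higson, G. Kasparov and J. Trout, A Bott periodicity theorem for infinite dimensional Euclidean space, Adv. Math. 135 (1998), 1--40.

\bibitem[K]{K} M. Karoubi, Twisted $K$-theory, old and new, arXiv:math/0701789.

\bibitem[K1]{K1} M. Karoubi, Alg\`ebres de Clifford et $K$-th\'eorie, Ann. Sci. \'Ecole Norm. Sup. (4) 1 (1968), 161--270.

\bibitem[Ka]{Ka} G. G. Kasparov, The operator $K$-functor and extensions of $C^*$-algebras, Math. USSR Izv. 16 (1981), 513--572.

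\bibitem[P]{P} J. Phillips, Self-adjoint Fredholm operators and spectral flow, Canad. Math. Bull. 39 (1996), 460--467.

\bibitem[Roe]{Roe} J. Roe, Paschke duality for real and graded $C^*$-algebras, Q. J. Math. 55 (2004), 325--331.

\bibitem[R]{R} J. Rosenberg, Continuous-trace algebras from the bundle theoretic point of view, J. Austral. Math. Soc. Ser. A 47 (1989), 368--381.

\bibitem[Wi]{Wi} R. Willett, Bott periodicity and almost commuting matrices, arXiv:1901.03774.

\bibitem[W]{W} R. Wood, Banach algebras and Bott periodicity, Topology 4 (1966), 371--389.

\end{thebibliography}

\end{document}
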